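\documentclass[10pt]{amsart}
\usepackage{amssymb,url}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Cusp forms and integral $q$-expansions on moonshine groups]
{Traces, norms, weight two cusp forms and integral $q$-expansions on certain moonshine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a square-free integer for which $\Gamma_0(N)^+$ has genus $g=1$, $2$ or $3$.
Jorgenson, Smajlovi\'c and Then proved, by a very large computation, that the associated
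function field has two generators with monic integral $q$-expansions and poles of order at most
$g+2$. We give a short proof. For every square-free level, we show that a holomorphic modular
function has integer coefficients as soon as its polar part and constant term do. The generators
then come from integer linear relations among the first $g+2$ coefficients of weight two cusp
forms. Genus one requires no numerical information. In genus two and three, the relations are
checked by hand from the tabulated Hecke eigenvalues at $2$, $3$ and $5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $j$-invariant and moonshine}

Klein's function $j=q^{-1}+744+196884q+\cdots$ generates the field of modular functions for
$\SL(2,\Z)$, and its coefficients are integers. Monstrous moonshine \cite{CN79,Bo92} interprets
these integers in terms of characters of the monster, and it does the same for the Hauptmodul of
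each genus zero group $\Gamma_0(N)^+$ of square-free level. In positive genus one generator no
longer suffices, and Gannon \cite{Ga06} pointed to the lack of a preferred pair as an obstacle to
extending the theory.

\subsection{The main result}

In response, Jorgenson, Smajlovi\'c and Then established the following result
\cite[Theorem~1]{JST}. The purpose of this article is to give a simpler proof.

\begin{theorem}\label{main}
Let $N$ be square-free, and suppose that $\Gamma_0(N)^+$ has genus $g\in\{1,2,3\}$. Then its
function field is generated by two functions which are holomorphic on the upper half plane, have
$q$-expansions with integer coefficients and lead coefficient one, and have poles of order at
most $g+2$ at $i\infty$.
\end{theorem}

We also recover the supplementary statements of \cite{JST} on minimal pole orders and on
Weierstrass points.

\subsection{Our method of proof}

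The proof in \cite{JST} develops a Kronecker limit formula and holomorphic Eisenstein series for
$\Gamma_0(N)^+$. It finds the generators by Gauss elimination, at times on more than $13{,}000$
functions, and expands them as far as $q^{1680}$. An induction with Hecke operators then shows
that the remaining coefficients are integers.

We never compute the coefficient of a positive power of $q$ in a generator. Taking the trace and
the norm to level one shows that only the polar part matters (Theorem~\ref{integrality}), and the
possible polar parts are governed by the residue theorem. What is left is to find two monic
integer relations among the coefficients $a_1,\dots,a_{g+2}$ of weight two cusp forms. For $g=1$
this is immediate. For $g=2,3$ it is a finite check, which uses the list of levels and the Hecke
eigenvalues at $2$, $3$ and $5$ of newforms of level below $500$. We take these standard data as
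known and print all that we use.

\subsection{Related work}

The norm argument is the one by which Sturm proved his congruence bound \cite{St87}. That bound
has been combined with bounded denominators to test integrality, for instance in
\cite{Ga16,KLZ}. Our point is that, for $\Gamma_0(N)^+$, every factor of the norm is a rescaled
copy of the original expansion, so that no positive power of $q$ needs testing. This is an
elementary counterpart of the irreducibility of the fibers of the modular curve over $\Z$, which
appears in the geometric discussion of \cite[\S1.4]{JST}, credited there to an anonymous reader
and B.~Conrad. That discussion does not control lead coefficients in genus two or three.

The duality between polar parts and cusp forms is classical. For the groups at hand it is
developed in \cite{JKK}, and for genus one in \cite{FJS}. Weight two cusp forms are also the
usual source of equations for these curves; see \cite{Mu92,Ha95,BG19}.

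\subsection{Outline of the paper}

Section~\ref{background} states the classical results we need. Section~\ref{sec:int} contains
the integrality theorem, and section~\ref{sec:gen} turns it into a criterion for generators. We
apply the criterion to genus one in section~\ref{sec:one} and to genus two and three in
section~\ref{sec:higher}.

\section{Background material}\label{background}

\subsection{Moonshine groups}

Throughout, $N$ is square-free, $p$ is a prime, $z$ lies in the upper half plane $\h$, and
$q=e^{2\pi iz}$. The group $\Gamma_0(N)^+$ consists of the matrices of determinant one of the form
$$
v^{-1/2}\begin{pmatrix}va&b\\Nc&vd\end{pmatrix},\qquad v\mid N,\quad a,b,c,d\in\Z.
$$
It has a single cusp $i\infty$, at which $q$ is a local coordinate on the compactified quotient
$X_N$. We write $g$ for the genus of $X_N$. A \emph{holomorphic modular function} is a meromorphic
function on $X_N$ with no pole other than $i\infty$.

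\subsection{Function fields and cusp forms}

Let $S$ be the space of weight two cusp forms $h=\sum a_n(h)q^n$ for $\Gamma_0(N)^+$. The map
$h\mapsto h\,dq/q$ identifies $S$ with the holomorphic differentials on $X_N$, so $\dim S=g$. We
use three classical facts.

\begin{enumerate}
\item[(A)] On a compact Riemann surface, a polar part at a point belongs to a meromorphic function
with no other pole if and only if its product with every holomorphic differential has residue
zero \cite[Theorem~18.2]{Fo81}.

\item[(B)] For $k\ge2$, the space of cusp forms of weight $k$ for $\Gamma_0(N)$ has a basis in
$\Z[[q]]$ \cite[Theorem~3.52]{Sh71}.

\item[(C)] By Atkin--Lehner theory \cite{AL70} (see also \cite[\S\S2--3]{BG19}), a basis $\B$ of
$S$ is given by the forms
$$
h(z)=\sum_{d\mid N/M}d\,\varphi(dz),
$$
where $M\mid N$ and $\varphi=\sum c_nq^n$ runs over the normalized weight two newforms for
$\Gamma_0(M)$ with $c_p=-1$ for all $p\mid M$. Each $h\in\B$ has $a_1=1$, its coefficients are
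totally real algebraic integers, and Galois conjugation permutes $\B$.
\end{enumerate}

For $h\in\B$ we have $a_p=c_p+p$ if $p\mid N/M$, and $a_p=c_p$ otherwise. Moreover,
\begin{equation}\label{a4}
a_4=a_2^2-2\quad(N\text{ odd}),\qquad\qquad a_4=a_2^2-2a_2-2\quad(N\text{ even}).
\end{equation}
Indeed, if $M$ is odd then $c_4=c_2^2-2$, and $(a_2,a_4)$ equals $(c_2,c_4)$ for odd $N$ and
$(c_2+2,\,c_4+2c_2)$ for even $N$. If $M$ is even, then $(a_2,a_4)=(-1,1)$.

\section{Integrality of the $q$-expansion}\label{sec:int}

In this section the genus is arbitrary.

\begin{lemma}\label{cosets}
Let $f$ be a holomorphic modular function. As $\gamma$ runs over
$\Gamma_0(N)\backslash\SL(2,\Z)$, the functions $f(\gamma z)$ run over the functions
$f((z+k)/v)$ with $v\mid N$ and $0\le k<v$. Consequently,
$$
\Tr f=\sum_{v\mid N}\sum_{k=0}^{v-1}f\Big(\frac{z+k}{v}\Big)
\qquad\text{and}\qquad
\Nm f=\prod_{v\mid N}\prod_{k=0}^{v-1}f\Big(\frac{z+k}{v}\Big)
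$$
are polynomials in $j$.
\end{lemma}

\begin{proof}
For each $v\mid N$, choose integers $a,b$ with $av-bN/v=1$, and put
$$
\gamma_{v,k}=\begin{pmatrix}a&b\\N/v&v\end{pmatrix}\begin{pmatrix}1&k\\0&1\end{pmatrix}
\in\SL(2,\Z),
\qquad
w_v=v^{-1/2}\begin{pmatrix}av&b\\N&v\end{pmatrix}\in\Gamma_0(N)^+.
$$
Then $\gamma_{v,k}z=w_v((z+k)/v)$, so $f(\gamma_{v,k}z)=f((z+k)/v)$. The cosets of $\Gamma_0(N)$
correspond, through their bottom rows, to the points of
$\prod_{p\mid N}\mathbb P^1(\mathbb F_p)$. The bottom row of $\gamma_{v,k}$ gives $(1:k)$ at
$p\mid v$ and $(0:1)$ at $p\mid N/v$, so each coset occurs exactly once. Thus $\Tr f$ and $\Nm f$
are invariant under $\SL(2,\Z)$. Being holomorphic on $\h$ and meromorphic at $i\infty$, they are
polynomials in $j$.
\end{proof}

Since $j\in q^{-1}+\Z[[q]]$, successive subtraction of multiples of powers of $j$ gives the
following familiar principle.

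\begin{enumerate}
\item[$(*)$] \emph{If the coefficients of $q^n$, $n\le0$, in the expansion of a polynomial in $j$
lie in an additive subgroup $R$ of $\C$, then all coefficients of the expansion lie in $R$.}
\end{enumerate}

\begin{theorem}\label{integrality}
Let $f=\sum\alpha_nq^n$ be a holomorphic modular function. If $\alpha_n\in\Z$ for $n\le0$, then
$\alpha_n\in\Z$ for all $n$.
\end{theorem}

\begin{proof}
Let $\Delta\in q+q^2\Z[[q]]$ be the discriminant form. By Lemma~\ref{cosets}, $f\Delta^m$ is a
cusp form for $\Gamma_0(N)$ when $m$ is large. Hence, by (B), $f$ is a finite sum
$\sum\lambda_if_i$ with $\lambda_i\in\C$ and $f_i\in\Z((q))$.

We first use the trace to show that the $\alpha_n$ are rational. With
$U_vf=\sum\alpha_{vn}q^n$, we have
$$
\Tr f=\sum_{v\mid N}vU_vf=\prod_{p\mid N}(1+pU_p)\,f,
$$
and this series has integer coefficients by $(*)$. Let $\ell\colon\C\to\Q$ be any $\Q$-linear map
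with $\ell(1)=0$, and apply it to series coefficientwise. Then
$\ell(f)=\sum\ell(\lambda_i)f_i$ has bounded denominators and is annihilated by
$\prod(1+pU_p)$. Each factor $1+pU_p$ maps the space of rational series with bounded denominators
injectively to itself, since $w=-pU_pw$ implies $w=(-p)^eU_p^ew$ for every $e\ge1$, and so $w=0$.
Therefore $\ell(f)=0$ for every such $\ell$, which means that all $\alpha_n$ are rational. Applying
instead a $\Q$-linear map with $\ell(1)=1$, we see that their denominators are bounded.

We now use the norm. Let $D$ be the least positive integer for which $F=Df$ lies in $\Z((q))$, and
suppose that a prime $p$ divides $D$. The reduction of $F$ modulo $p$ is non-zero by minimality
of $D$, and it involves only positive powers of $q$ by hypothesis. Let $\mathfrak p$ be a prime
ideal of $\Z[e^{2\pi i/N}]$ above $p$. The series $F((z+k)/v)$ arises from $F$ by the substitution
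$q\mapsto e^{2\pi ik/v}q^{1/v}$, so modulo $\mathfrak p$ it too is non-zero and involves only
positive powers of $q$. The same then holds for the product $\Nm F$, because power series in
$q^{1/N}$ over a field form an integral domain. This contradicts $(*)$ with $R=\mathfrak p$.
Hence $D=1$.
\end{proof}

\section{Generators of function fields}\label{sec:gen}

Call a monic polynomial $P(u)=\sum_{n=1}^mb_nu^n\in\Z[u]$ a \emph{relation} if
$$
b_1a_1(h)+\dots+b_ma_m(h)=0\qquad\text{for every }h\in\B.
$$

\begin{corollary}\label{criterion}
For each relation $P$ there is a holomorphic modular function
$f_P\in P(q^{-1})+q\Z[[q]]$. If $P\ne Q$ are relations and $\deg P$ is prime to $\deg Q$ or to
$\deg(Q-P)$, then $f_P$ and $f_Q$ generate the function field of $X_N$.
\end{corollary}

\begin{proof}
The residue of $P(q^{-1})\,h\,dq/q$ is $\sum b_na_n(h)$. By (A), there is thus a holomorphic
modular function with polar part $P(q^{-1})$. Subtract its constant term and apply
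Theorem~\ref{integrality}.

A holomorphic modular function $f$ with a pole of order $m\ge1$ satisfies $[\C(X_N):\C(f)]=m$.
Hence $[\C(X_N):\C(f_P,f_Q)]$ divides each of $\deg P$, $\deg Q$ and $\deg(Q-P)$, and so equals one.
\end{proof}

To prove Theorem~\ref{main}, it remains to find such a pair $P,Q$ of degree at most $g+2$.

\section{Genus one}\label{sec:one}

Here $\B$ consists of a single form. It equals its Galois conjugates, so its coefficients $a_n$
lie in $\Z$. Thus
$$
P=u^2-a_2u\qquad\text{and}\qquad Q=u^3-a_3u
$$
are relations, and Theorem~\ref{main} holds for $g=1$.

\section{Genus two and genus three}\label{sec:higher}

\subsection{The numerical input}

There are $39$ square-free levels of genus two and $31$ of genus three \cite{Cum04}. Each appears
once in Table~\ref{T1} or Table~\ref{T2}, together with the coefficients of $\B$ that we need.
Through (C) and \eqref{a4}, these coefficients amount to eigenvalues $c_2$, $c_3$, $c_5$ of
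newforms, which can be looked up in \cite{LMFDB} and, for rational newforms, in
\cite[Table~3]{Cr97}. We do not reprove them; see, however, Remark~\ref{trace}.

\subsection{Levels with one Galois orbit}

Let $N$ be one of the $44$ levels in Table~\ref{T1}. There is then a form $h\in\B$ for which
$t=a_2(h)$ has degree $g$ over $\Q$. As $\B$ has only $g$ elements, it consists of the conjugates
of $h$, and all coefficients of $h$ lie in $K=\Q(t)$. It therefore suffices to check relations on
$h$ alone.

The least discriminant of a real quadratic field is $5$, and that of a totally real cubic field
is $49$. Each discriminant in Table~\ref{T1} is less than four times the corresponding minimum.
So $\Z[t]$ is the ring of integers of $K$, and it contains every $a_n$.

If $g=2$, then $a_1,a_2$ is a $\Z$-basis of $\Z[t]$. Expressing $a_3$ and $a_4$ in this basis
gives relations of degrees $3$ and $4$.

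If $g=3$, then $a_1,a_2,a_4$ is a $\Z$-basis of $\Z[t]$ by \eqref{a4}. Expressing $a_5$ in this
basis gives a relation of degree $5$. Also $a_3-\varepsilon a_4\in\Z a_1+\Z a_2$, where
$\varepsilon$ is the coefficient of $t^2$ in $a_3$. By the table, either $\varepsilon=0$ or
$\varepsilon=\pm1$, and we obtain a relation of degree $3$ or $4$, respectively.

In each case the two degrees are coprime and at most $g+2$, so Corollary~\ref{criterion} applies.

\begin{table}[ht]
\caption{\label{T1}Levels at which $t=a_2$ has degree $g$.}
\small
$$
\begin{array}{lcl}
\text{minimal polynomial of }t&\text{discriminant}&
N\text{ (followed by }[a_3]\text{ when }g=3)\\ \hline
t^2+3t+1&5&67,\ 73,\ 93,\ 103,\ 115,\ 133\\
t^2+t-1&5&107,\ 161,\ 167,\ 177,\ 191,\ 205,\ 213,\ 221,\ 287\\
t^2-t-1&5&134,\ 146,\ 186,\ 206,\ 230,\ 266,\ 299\\
t^2+2t-1&8&85,\ 165,\ 255\\
t^2-2&8&209,\ 357\\
t^2-2t-1&8&170,\ 330\\ \hline
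t^3+4t^2+3t-1&49&97\ [-t^2-3t-2]\\
t^3+2t^2-t-1&49&109\ [-t-2],\ \ 113\ [-t^2-2t-1],\ \ 139\ [-t^2-2t],\ \ 151\ [-t-1]\\
t^3+t^2-2t-1&49&149\ [-t^2-t],\ \ 179\ [-t-1],\ \ 239\ [-t^2-t+1],\\
&&295\ [-t^2-t+1],\ \ 329\ [-t^2+1]\\
t^3-2t^2-t+1&49&194\ [-t^2+t]\\
t^3+3t^2-3&81&127\ [-t^2-2t],\ \ 217\ [t^2+t-3]\\
t^3+2t^2-2t-2&148&187\ [-t^2-t+1]\\
t^3+t^2-3t-1&148&203\ [-t^2-t+1]
\end{array}
$$
\end{table}

\subsection{The remaining levels}

For the other $26$ levels, Table~\ref{T2} lists the $g$ forms of $\B$ and two monic polynomials
$P$ and $Q$. Substituting $a_n$ for $u^n$, with $a_1=1$, shows that both are relations. For
example, when $N=185$ the three conditions on $Q=u^5+u^3+u^2+2u$ read
$$
3-3-2+2=0,\qquad -1+1-2+2=0,\qquad -1-2+1+2=0.
$$
All degrees are at most $g+2$. They are coprime except when $N=510$, where $\deg P=5$ and
$\deg(Q-P)=4$. Corollary~\ref{criterion} applies in every case, and the proof of
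Theorem~\ref{main} is complete. \qed

\begin{table}[ht]
\caption{\label{T2}The vectors $(a_2,\dots,a_{g+2})$ of the forms in $\B$, and two relations. The
subscript is the level $M$ of the underlying newform. A vector containing $\pm$ stands for two
forms, and $*$ marks a coefficient that is not used.}
\small
$$
\begin{array}{rlll}
N&\B&P&Q\\ \hline
106&(1,-3,-3)_{53},\ (-1,-1,1)_{106}&u^3+u^2+2u&u^4+2u^2+u\\
122&(1,-2,-3)_{61},\ (-1,-2,1)_{122}&u^3+2u&u^4+2u^2+u\\
129&(-2,1,2)_{43},\ (0,-1,-2)_{129}&u^3+u^2+u&u^4+2u^2+2u\\
154&(2,-3,-2)_{77},\ (-1,0,1)_{154}&u^3+u^2+u&u^4+u^2\\
158&(1,-1,-3)_{79},\ (-1,-1,1)_{158}&u^3+u&u^4+2u^2+u\\
166&(1,-1,-3)_{83},\ (-1,-1,1)_{166}&u^3+u&u^4+2u^2+u\\
215&(-2,-2,2)_{43},\ (0,0,-2)_{215}&u^3-u^2&u^4+2u^2+2u\\
285&(-2,-1,2)_{57},\ (1,-1,-1)_{285}&u^3+u&u^4+u^2\\
286&(2,-1,-2)_{143},\ (-1,-1,1)_{286}&u^3+u&u^4+u^2\\
390&(1,1,-3)_{65},\ (-1,-1,1)_{390}&u^3-u^2&u^4+2u^2+u\\ \hline
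178&(1,-1,-3,-1)_{89},\ (-1,-1\pm\sqrt2,1,-1\mp2\sqrt2)_{178}&u^4+2u^2+u&u^5+2u^3+3u\\
183&(-1,1,-1,-3)_{61},\ (-1\pm\sqrt2,-1,1\mp2\sqrt2,-1)_{183}&u^4+u^3+2u^2+2u&u^5+u^3+2u\\
185&(-2,-3,2,3)_{37},\ (-2,1,2,-1)_{185},\ (1,-2,-1,-1)_{185}&u^4+u^2&u^5+u^3+u^2+2u\\
246&(-1,1,1,-2)_{82},\ (2,-1,-2,-2)_{123},\ (-1,-1,1,-2)_{246}&u^4+u^2&u^5+2u\\
249&(-1,2,-1,-2)_{83},\ (-1,-1,-1,1)_{249},\ (1,-1,-1,-1)_{249}&u^4+u&u^5+u^3+u^2+u\\
258&(0,1,-2,-4)_{43},\ (2,-1,-2,-2)_{129},\ (-1,-1,1,1)_{258}&u^4+u^3+u^2+u&u^5+2u^3+u^2+2u\\
282&(2,-1,-2,*)_{141},\ (-1,-1,1,*)_{282},\ (-1,-1,1,*)_{282}&u^3+u&u^4+u^2\\
290&(-1,-3,1,2)_{58},\ (1,0,-3,-1)_{145},\ (-1,0,1,-1)_{290}&u^4+2u^2+u&u^5+u^3+u\\
303&(0,1,-2,-1)_{101},\ (\pm\sqrt2,-1,0,-1\mp\sqrt2)_{303}&u^4+u^3+u&u^5+u^2+u\\
310&(2,*,-2,-1)_{155},\ (-1,*,1,-1)_{310},\ (-1,*,1,-1)_{310}&u^4+u^2&u^5+u\\
318&(1,0,-3,0)_{53},\ (-1,2,1,-4)_{106},\ (-1,-1,1,-1)_{318}&u^4+2u^2+u&u^5+u^3-u^2+u\\
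429&(0,2,-2,-1)_{143},\ (\pm\sqrt3,-1,1,-1\mp\sqrt3)_{429}&u^4+u^3&u^5+u^2+u\\
430&(0,-2,-2,1)_{43},\ (2,0,-2,-1)_{215},\ (-1,0,1,-1)_{430}&u^4-u^3+u^2&u^5+u^3+u\\
455&(-1,-2,-1,-1)_{65},\ (-2,0,2,2)_{91},\ (1,0,-1,-1)_{455}&u^4-u^3+u^2&u^5-u^3+u^2\\
462&(2,0,-2,-1)_{77},\ (-1,3,1,-4)_{154},\ (-1,-1,1,0)_{462}&u^4+u^2&u^5+u^3+u\\
510&(1\pm\sqrt2,1\mp\sqrt2,-1,-1)_{85},\ (-1,-1,1,1)_{102}&u^5-u^4&u^5+u^4+u^3+u^2
\end{array}
$$
\end{table}

\section{Concluding remarks}

\begin{remark}[Minimal poles and Weierstrass points]
For $g\le3$ we have $g+2>2g-2$. By the Riemann--Roch theorem, the holomorphic modular functions
with a pole of order at most $g+2$ therefore form a space of dimension three, with basis
$1,f_P,f_Q$. For $N\ne510$, it follows that our generators have the two smallest possible pole
orders. For $N=510$, every function with a pole of order four is, up to an additive constant, a
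multiple of $f_Q-f_P=2q^{-4}+q^{-3}+q^{-2}+O(q)$. None of them is monic and integral, so this
exception cannot be avoided. We also read off that, in genus two and three, $i\infty$ is a
Weierstrass point exactly for $N=109$, $151$, $179$ and $282$, as was found in \cite{JST}.
\end{remark}

\begin{remark}[Checking the data]\label{trace}
The eigenvalues can also be obtained from class numbers. Suppose that $N$ has $r$ prime factors
and $(n,N)=1$. Averaging the Eichler--Selberg trace formula over the Atkin--Lehner involutions
(see \cite{SZ88}) gives
$$
\sum_{h\in\B}a_n(h)=\sigma(n)-\frac12\sum_{d\mid n}\min\Big(d,\frac nd\Big)
+\frac{\delta_n\,\sigma(N)}{12\cdot2^r}
-\frac1{2^{r+1}}\sum_{v\mid N}\ \sum_{\substack{s\in\Z\\ vs^2<4n}}\ \sum_{\mathcal O}
\frac{2\,|\mathrm{Pic}\,\mathcal O|}{|\mathcal O^\times|}
\prod_{p\mid N/v}\big(1+\chi_{\mathcal O}(p)\big).
$$
Here $\sigma$ is the sum of divisors, $\delta_n$ is $1$ for square $n$ and $0$ otherwise, and
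$\mathcal O$ runs over the quadratic orders containing the one of discriminant $v(vs^2-4n)$. The
symbol $\chi_{\mathcal O}(p)$ is $1$ if $p$ divides the conductor of $\mathcal O$, and is the
Kronecker symbol of its discriminant otherwise. For $N=67$, for instance,
$$
\sum a_2=2-\tfrac14(2+4+14)=-3,\qquad
\sum a_4=5+\tfrac{17}6-\tfrac14\big(\tfrac{16}3+4+10\big)=3.
$$
Thus $\sum a_2^2=7$ by \eqref{a4}, and the two values of $a_2$ are the roots of $t^2+3t+1$.

Our tables were assembled by hand. They were checked against the expansions printed in \cite{JST}
and, in part, against this formula. The proof itself uses no result of \cite{JST}.
\end{remark}

\begin{remark}[Higher genus]
Corollary~\ref{criterion} holds in every genus. Conversely, by (A), the polar part of any
non-constant holomorphic modular function with monic integral expansion is a relation. The pole
orders of such functions are therefore determined by Hecke eigenvalues. We make no claim about
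the conjecture of \cite{JST} that the bound $g+2$ persists for $g\ge4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL70} A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$},
Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BG19} F.~Bars and J.~Gonz\'alez, \emph{Bielliptic modular curves $X_0^*(N)$ with
square-free levels}, Math. Comp. \textbf{88} (2019), 2939--2957.

\bibitem{Bo92} R.~E. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras},
Invent. Math. \textbf{109} (1992), 405--444.

\bibitem{CN79} J.~H. Conway and S.~P. Norton, \emph{Monstrous moonshine},
Bull. London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem{Cr97} J.~E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{Cum04} C.~J. Cummins, \emph{Congruence subgroups of groups commensurable with
$\mathrm{PSL}(2,\Z)$ of genus $0$ and $1$}, Experiment. Math. \textbf{13} (2004), 361--382.

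\bibitem{Fo81} O.~Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in Mathematics 81,
Springer, 1981.

\bibitem{FJS} J.~S. Friedman, J.~Jorgenson and L.~Smajlovi\'c, \emph{On a generating function of
the basis of weakly holomorphic functions on an elliptic curve}, arXiv:2609.35382.

\bibitem{Ga06} T.~Gannon, \emph{Monstrous moonshine: the first twenty-five years},
Bull. London Math. Soc. \textbf{38} (2006), 1--33.

\bibitem{Ga16} T.~Gannon, \emph{Much ado about Mathieu}, arXiv:1211.5531.

\bibitem{Ha95} Y.~Hasegawa, \emph{Table of quotient curves of modular curves $X_0(N)$ with
genus $2$}, Proc. Japan Acad. Ser. A \textbf{71} (1995), 235--239.

\bibitem{JKK} D.~Jeon, S.-Y. Kang and C.~H. Kim, \emph{Hecke system of harmonic Maass functions
and applications to modular curves of higher genera}, arXiv:2001.08498.

\bibitem{JST} J.~Jorgenson, L.~Smajlovi\'c and H.~Then, \emph{Kronecker's limit formula,
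holomorphic modular functions and $q$-expansions on certain moonshine groups}, arXiv:1309.0648.

\bibitem{KLZ} H.~H. Kim, K.-H. Lee and Y.~Zhang, \emph{Weakly holomorphic modular forms and rank
two hyperbolic Kac--Moody algebras}, arXiv:1309.5095.

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular forms database},
\url{https://www.lmfdb.org}; documented in A.~J. Best et al., \emph{Computing classical modular
forms}, arXiv:2002.04717.

\bibitem{Mu92} N.~Murabayashi, \emph{On normal forms of modular curves of genus $2$},
Osaka J. Math. \textbf{29} (1992), 405--418.

\bibitem{Sh71} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions},
Princeton University Press, 1971.

\bibitem{SZ88} N.-P. Skoruppa and D.~Zagier, \emph{Jacobi forms and a certain space of modular
forms}, Invent. Math. \textbf{94} (1988), 113--146.

\bibitem{St87} J.~Sturm, \emph{On the congruence of modular forms}, in Number theory (New York,
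1984--1985), Lecture Notes in Math. 1240, Springer, 1987, 275--280.

\end{thebibliography}

\end{document}
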